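\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\const}{\mathcal O(1)}
\newcommand{\I}{\mathbf I}
\newcommand{\D}{\mathcal D}
\newcommand{\PP}{\mathcal P}
\newcommand{\Qt}{\mathcal Q^{\mathrm{trans}}}
\newcommand{\At}{A^{\mathrm{trans}}}
\newcommand{\Aq}{A^{\mathrm{quadr}}}
\newcommand{\Ac}{A^{\mathrm{canc}}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\BV}{BV}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Crop}{Crop}
\DeclareMathOperator{\Cut}{Cut}

\begin{document}

\title[A local-in-time quadratic functional]{A short construction of a local-in-time quadratic functional for hyperbolic systems of conservation laws}
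\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baitenov and Modena recently found, for general strictly hyperbolic systems, a quadratic interaction functional that depends only on the current profile and controls the change of wave speeds. We give a short proof of their two main theorems. An explicit double integral replaces the optimal merging problem behind their functional, and the cubic interaction potential is no longer needed. The only input from the theory of systems is the work of Bianchini and Bressan on vanishing viscosity solutions.
\end{abstract}

\maketitle

\section{Introduction}

Let
\begin{equation}\label{eq:system}
u_t+f(u)_x=0,\qquad u(t,x)\in\Omega\subseteq\R^n,
\end{equation}
be a system of conservation laws whose flux is smooth and strictly hyperbolic. The characteristic fields are otherwise arbitrary. We write $S_t$ for the vanishing viscosity semigroup of \cite{BB}, acting on a domain $\D$ of maps with small total variation. As in the rigorous statements of \cite{BaM2}, all states lie near a fixed one, which we take to be the origin.

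This paper gives a new proof of the following two theorems of Baitenov and Modena \cite{BaM2}. Their precise forms appear in Sections~\ref{s:quadr}--\ref{s:further}.

\begin{thmA}
There exists a functional $\Upsilon\colon\D\to[0,\infty)$, depending on the profile $u$ alone, with the following properties.
\begin{enumerate}[(i)]
\item \underline{Quadratic bound}: $\Upsilon(u)\le\const\TV(u)^2$.
\item \underline{Interaction estimate}: when two jumps merge, the change of speed of their waves is at most $\const$ times the drop of $\Upsilon$.
\item \underline{Persistency}: if $u$ is piecewise constant with uniformly separated jumps, then $\Upsilon(S_tu)=\Upsilon(u)$ until the first interaction.
\end{enumerate}
\end{thmA}

\begin{thmB}
The same functional also has the following properties.
\begin{enumerate}[(i)]
\item \underline{Riemann cuts}: collapsing the variation of $u$ on an interval into one jump does not increase $\Upsilon$.
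\item \underline{Approximation}: $\Upsilon(u)$ is the supremum of $\Upsilon$ over the piecewise constant samplings of $u$.
\item \underline{Stability}: for Lipschitz $\Phi$, $|\Upsilon(u)-\Upsilon(\Phi\circ u)|\le\const M^2\|\Phi-\id\|_{W^{1,\infty}}$, where $M=\max\{\TV(u),\TV(\Phi\circ u)\}$.
\item \underline{Lower semicontinuity}: $\Upsilon$ is lower semicontinuous in $L^1_{\rm loc}$.
\item \underline{Lyapunov property}: $\Upsilon$ does not increase along trajectories of $S$.
\item \underline{Invariance}: increasing changes of the variable $x$ preserve $\Upsilon$.
\end{enumerate}
\end{thmB}

The factor $M^2$ in Theorem B(iii) slightly improves the factor $(1+M^2)M$ of \cite{BaM2}.

\subsection{On earlier work}

Interaction functionals go back to Glimm \cite{Glimm}. For general fluxes, Bianchini \cite{Bi} controlled the change of wave strengths by means of a cubic potential. A quadratic bound on the total change of speed was proved by Bianchini and Modena \cite{BiM1,BiM2}, following work of Ancona and Marson \cite{AM}. Their functional depends on the history of an approximate solution.

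The first functional that is local in time is due to Baitenov and Modena, in \cite{BaM1} for scalar equations and in \cite{BaM2} for systems. It involves the \emph{cost} of a wave, which is a supremum over all ways of assembling the wave by successive mergers. The proof in \cite{BaM2} uses the scalar theory of \cite{BaM1}, the cubic estimates of \cite{Bi}, a series of local estimates from \cite{BiM2}, and the convergence of the Glimm scheme \cite{MB}. We rely on none of these results.

\subsection{On the present proof}

There are four simplifications.

\emph{An explicit weight.} We give each pair of points of a wave a weight, built from second divided differences of the reduced flux. The integral $P$ of this weight replaces the cost. All scalar estimates are read off from the formula; the main one comes from adding a parabola to the flux and differentiating in its curvature.

\emph{No cubic potential.} The drop of $\Upsilon$ already controls the change of strengths. All local estimates for systems follow from one comparison of wave curves, Lemma~\ref{l:compare}.

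\emph{Finite lists of states.} We define $\Upsilon$ on finite lists and extend it to $\BV$ by a supremum, as one does for the total variation. No wave measures are needed, and each item of Theorem B except (v) takes a few lines.

\emph{No convergence theorem for a scheme.} We obtain Theorem B(v) from a one-step approximation of the semigroup.

Several ideas are borrowed. Subtracting a cost for each wave from a multiple of the squared total variation is the idea of \cite{BaM1,BaM2}, and so is the list of scalar properties in Proposition~\ref{p:scalar}. An appendix of \cite{BaM1} describes the cost by a deterministic procedure, which the proofs there do not use. We do not claim that $P$ and the cost differ as numbers: Proposition~\ref{p:scalar}(ii) gives $\mathrm{cost}\le P$ by induction, and we do not need the converse.

Integrals over pairs of waves, weighted by a speed difference divided by a length, appear in \cite{BiM1,BiM2}. From \cite{BiM2} we also take the height $H$ as a measure of interaction, and the comparison of reduced fluxes through their second derivatives in $L^1$. Lemma~\ref{l:compare} is a common form of Lemmas 3.5, 3.6 and 3.9 there. Lower semicontinuity is deduced from samplings as in \cite[Chapter 10]{Br} and \cite{CG}. The proof of Theorem B(v) combines Bressan's local integral estimates \cite{Br95} with a flow invariance argument in the style of Brezis \cite{Brezis}.

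\subsection{Structure of the paper}

Section~\ref{s:scalar} treats $P$, and Section~\ref{s:def} defines $\Upsilon$. The three items of Theorem A are proved in Sections~\ref{s:quadr}, \ref{s:inter} and~\ref{s:pers}. Theorem B is proved in Sections~\ref{s:approx}--\ref{s:further}.

\subsection{Notation}

The symbol $\const$ denotes a quantity bounded by a constant that depends only on $f$. The eigenvalues of $Df(u)$ are $\lambda_1(u)<\dots<\lambda_n(u)$, with unit right eigenvectors $r_k(u)$. We write $\I(s)$ for the closed interval with endpoints $0$ and $s$, $\conv$ for the convex envelope, and $B_\rho$ for the closed ball of radius $\rho$ about the origin. A vector of strengths has norm $|s|=\sum_k|s_k|$. Dots denote derivatives, while primes are labels. Maps of bounded variation are right continuous.

\section{The function $P$ and its properties}\label{s:scalar}

\subsection{Definition of $P$}

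Let $g\in C^{1,1}([a,c])$ and $K=\|\ddot g\|_{L^\infty}$. For $p<y<q$ in $[a,c]$ put
\[
g[p,q]=\frac{g(q)-g(p)}{q-p},\qquad d_g(p,y,q)=\frac{g[p,y]-g[y,q]}{q-p}.
\]
At the point $y$, the height of $g$ above its chord over $[p,q]$ is $(y-p)(q-y)\,d_g(p,y,q)$. Since both slopes in $d_g$ are values of $\dot g$ on $[p,q]$,
\begin{equation}\label{eq:d}
|d_g(p,y,q)|\le\frac1{q-p}\int_p^q|\ddot g|\le K.
\end{equation}
For $b\in[a,c]$, the height of $g$ above its convex envelope is
\begin{equation}\label{eq:H}
H_g(a,b,c):=g(b)-(\conv_{[a,c]}g)(b)=\max_{a\le p\le b\le q\le c}(b-p)(q-b)\,d_g(p,b,q),
\end{equation}
where the product is read as $0$ if $p=b$ or $q=b$. In particular $H_g\le K(b-a)(c-b)$.

\begin{definition}
For $a\le p<q\le c$ and $a<x<z<c$, set
\begin{gather*}
\kappa_g(p,q)=\inf_{p<y<q}d_g(p,y,q),\qquad
w_g^{a,c}(x,z)=\sup_{[x,z]\subseteq[p,q]\subseteq[a,c]}\kappa_g(p,q)^+,\\
P_g(a,c)=\iint_{a<x<z<c}w_g^{a,c}(x,z)\,dx\,dz .
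\end{gather*}
\end{definition}

Thus $\kappa_g(p,q)$ is the largest $\e$ for which $g(t)+\e t^2$ lies above its chord over $[p,q]$. It is the margin by which this chord satisfies the entropy condition. The weight $w$ is monotone in each variable, hence measurable.

\subsection{Estimates on $P$}

\begin{prop}\label{p:scalar}
Let $a\le b\le c$ and $g,\bar g\in C^{1,1}([a,c])$. Then
\begin{enumerate}[(i)]
\item $0\le P_g(a,c)\le K(c-a)^2$;
\item $P_g(a,c)\ge P_g(a,b)+P_g(b,c)+H_g(a,b,c)$, with equality if $H_g(a,b,c)=0$;
\item $0\le P_g(a,c)-P_g(a,b)\le 2K(c-a)(c-b)$;
\item $|P_g(a,c)-P_{\bar g}(a,c)|\le2(c-a)\|\ddot g-\ddot{\bar g}\|_{L^1}$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) By \eqref{eq:d}, $0\le w\le K$.

(ii) We may assume $a<b<c$. The weight can only grow when the interval is enlarged, so it suffices to prove
\begin{equation}\label{eq:gain}
H_g(a,b,c)\le\iint_{x<b<z}w_g^{a,c}.
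\end{equation}
Let $g_\e(t)=g(t)+\e t^2$ and $h(\e)=H_{g_\e}(a,b,c)$. Since $d_{g_\e}=d_g-\e$, formula \eqref{eq:H} writes $h$ as a maximum of affine functions with slopes $-(b-p)(q-b)$. So $h$ is Lipschitz and nonnegative, and it vanishes for $\e\ge K$.

Suppose $h$ is differentiable at $\e>0$ and $h(\e)>0$. Let $(p,q)$ be the component of $\{g_\e>\conv g_\e\}$ containing $b$. On $[p,q]$ the envelope is the chord of $g_\e$. Hence $(p,q)$ attains the maximum, and $\kappa_g(p,q)\ge\e$. It follows that $w_g^{a,c}\ge\e$ on $(p,b)\times(b,q)$, and so
\[
-\dot h(\e)=(b-p)(q-b)\le\big|\{(x,z)\colon x<b<z,\ w_g^{a,c}(x,z)\ge\e\}\big|.
\]
If instead $h(\e)=0$, then $\dot h(\e)=0$. Integration over $\e>0$ gives \eqref{eq:gain}.

If $H_g(a,b,c)=0$, then $\kappa_g(p,q)\le0$ whenever $p<b<q$. Such intervals do not contribute to the weight. So $w_g^{a,c}$ vanishes for $x<b<z$, and equals $w_g^{a,b}$ or $w_g^{b,c}$ on the two sides of $b$.

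(iii) The lower bound follows from (ii). Let $p\le x<z<b<q$. For $y<b$ we have $|g[y,q]-g[y,b]|\le K(c-b)$, so
\[
(b-p)\kappa_g(p,b)\ge(q-p)\kappa_g(p,q)-K(c-b).
\]
Applying this when $\kappa_g(p,q)>0$, we get
\[
w_g^{a,c}(x,z)\le w_g^{a,b}(x,z)+K\frac{c-b}{b-x}.
\]
The last term has integral $K(c-b)(b-a)$ over $a<x<z<b$. The pairs with $z>b$ contribute at most $K(c-a)(c-b)$.

(iv) Since $d_g$ is linear in $g$, \eqref{eq:d} gives
\[
|w_g^{a,c}-w_{\bar g}^{a,c}|(x,z)\le\sup_{[p,q]\supseteq[x,z]}\frac1{q-p}\int_p^q|\ddot g-\ddot{\bar g}|
\le\int_a^c\frac{|\ddot g-\ddot{\bar g}|(t)}{\operatorname{diam}\{x,z,t\}}\,dt.
\]
Fix $t$ and integrate $1/\operatorname{diam}\{x,z,t\}$ over $x<z$. The region $z<t$ gives $t-a$, the region $t<x$ gives $c-t$, and the region $x<t<z$ gives at most $c-a$.
\end{proof}

\subsection{Slopes of convex envelopes}

Let $\sigma_g^{a,c}$ be the derivative of $\conv_{[a,c]}g$. It is given by the classical max--min formula
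\[
\sigma_g^{a,c}(\tau)=\sup_{a\le p\le\tau}\ \inf_{\tau<q\le c}g[p,q],\qquad a<\tau<c.
\]
Hence its oscillation is at most $K(c-a)$, and
\begin{equation}\label{eq:env1}
\|\sigma_g^{a,c}-\sigma_{\bar g}^{a,c}\|_{L^\infty}\le\|\dot g-\dot{\bar g}\|_{L^\infty}.
\end{equation}
The formula also shows that $\sigma_g^{a,b}\ge\sigma_g^{a,c}$ on $(a,b)$ and $\sigma_g^{b,c}\le\sigma_g^{a,c}$ on $(b,c)$. Integrating, we find
\begin{equation}\label{eq:env2}
\|\sigma_g^{a,b}-\sigma_g^{a,c}\|_{L^1(a,b)}=\|\sigma_g^{b,c}-\sigma_g^{a,c}\|_{L^1(b,c)}=H_g(a,b,c).
\end{equation}

\section{Rigorous definition of $\Upsilon$}\label{s:def}

\subsection{The Riemann problem}

We use the following facts from \cite[Sections 4 and 14]{BB}; see also \cite[Section 2.1]{BiM2}.

\smallskip
\textbf{(R1)} For each $k$ there are smooth maps $\tilde r_k,\tilde\lambda_k$ of $(u,v,\sigma)\in\R^n\times\R\times\R$, defined on a compact convex neighbourhood of $(0,0,\lambda_k(0))$, such that
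\[
\tilde r_k(u,0,\sigma)=r_k(u),\qquad\tilde\lambda_k(u,0,\sigma)=\lambda_k(u),\qquad\hat\lambda_{k-1}<\tilde\lambda_k<\hat\lambda_k
\]
for some constants $\hat\lambda_0<\dots<\hat\lambda_n$.

\smallskip
\textbf{(R2)} For small $|u|$ and $|s|$ there is a unique Lipschitz curve $\gamma_k(u,s)=\gamma=(\varphi,v,\sigma)$ in this neighbourhood, defined on $\I(s)$, such that
\[
\varphi(\tau)=u+\int_0^\tau\tilde r_k(\gamma),\qquad v=g-\conv_{\I(s)}g,\qquad\sigma=\frac d{d\tau}\conv_{\I(s)}g.
\]
Here $g(\tau)=\int_0^\tau\tilde\lambda_k(\gamma)$ is the \emph{reduced flux}. For $s<0$ the concave envelope is used. We put $T^k_su=\varphi(s)$.

\smallskip
\textbf{(R3)} If $\rho$ is small and $u^L,u^R\in B_\rho$, there is a unique small $s\in\R^n$ with
\[
u_1=u^L,\qquad u_{k+1}=T^k_{s_k}u_k,\qquad u_{n+1}=u^R.
\]
It is a Lipschitz function of $(u^L,u^R)$, and $|s|$ is comparable to $|u^R-u^L|$. The vanishing viscosity solution of the Riemann problem is $\omega(x/t)$. For $\hat\lambda_{k-1}\le\xi\le\hat\lambda_k$, the state $\omega(\xi)$ is the point $\varphi(\tau)$ of $\gamma_k(u_k,s_k)$ that separates $\{\sigma\le\xi\}$ from $\{\sigma>\xi\}$.

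\smallskip
We call the pairs $(u_k,s_k)$ the \emph{waves} of the jump $(u^L,u^R)$. The points $\varphi(\tau)$ with $v(\tau)=0$ on its $n$ curves are its \emph{contact states}, ordered by $k$ and then by $|\tau|$. They include $u_1,\dots,u_{n+1}$. Since $\sigma$ is locally constant on $\{v\ne0\}$, the values of $\omega$ are contact states, taken in this order.

The substitution $(\tau,g,v)\to(-\tau,-g,-v)$ turns a curve with $s<0$ into a curve of the same kind with $s>0$. We therefore write out same-sign arguments only for positive strengths. To a $k$-wave $(u,s)$ we attach its displacement $D_k(u,s)=T^k_su-u$, its speed $\sigma_k(u,s)=\sigma$, and the number
\[
P_k(u,s)=P_g(0,s)\quad(s\ge0),\qquad P_k(u,s)=P_{-g(-\,\cdot)}(0,|s|)\quad(s<0).
\]

All curves below start within $\const\rho$ of the origin and have $|s|\le\const\rho$. We decrease $\rho$ finitely many times, without further comment.

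\subsection{Basic estimates on waves}

Differentiate $\dot g=\tilde\lambda_k(\gamma)$. The term $\partial_\sigma\tilde\lambda_k\,\dot\sigma$ vanishes a.e., because $\dot\sigma=0$ where $v\ne0$ and $\partial_\sigma\tilde\lambda_k=0$ where $v=0$. Hence
\begin{equation}\label{eq:G}
\ddot g=G_k(\gamma)\ \text{ a.e.},\qquad G_k:=\partial_u\tilde\lambda_k\cdot\tilde r_k+\partial_v\tilde\lambda_k\,(\tilde\lambda_k-\sigma),
\end{equation}
and $G_k$ is bounded and Lipschitz. Since $|\varphi-u|+|v|\le\const|s|$, (R1) and Proposition~\ref{p:scalar}(i) give
\begin{equation}\label{eq:taylor}
D_k(u,s)=s\,r_k(u)+\const s^2,\qquad0\le P_k(u,s)\le\const s^2.
\end{equation}

Let $s's''\ge0$ and $s=s'+s''$. Let $\bar\gamma=(\bar\varphi,\bar v,\bar\sigma)$ be the curve on $\I(s)$ made of $\gamma_k(\bar u,s')$ followed by $\gamma_k(T^k_{s'}\bar u,s'')$. Put $\bar g(\tau)=\int_0^\tau\tilde\lambda_k(\bar\gamma)$. At the junction $\bar v=0$, so $\dot{\bar g}$ is continuous there by (R1). Thus $\bar g\in C^{1,1}$ and $\ddot{\bar g}=G_k(\bar\gamma)$. Let $H_k(\bar u,s',s'')$ be the distance at $\tau=s'$ between $\bar g$ and its envelope on $\I(s)$. By \eqref{eq:H}, it is at most $\const|s's''|$.

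\begin{lemma}[Comparison]\label{l:compare}
Let $\gamma=\gamma_k(u,s)$ have reduced flux $g$, and let $H=H_k(\bar u,s',s'')$. Each of the quantities
\[
\|\sigma-\bar\sigma\|_{L^1},\qquad\|\ddot g-\ddot{\bar g}\|_{L^1},\qquad\big|D_k(u,s)-D_k(\bar u,s')-D_k(T^k_{s'}\bar u,s'')\big|
\]
is at most $\const\big(|s||u-\bar u|+H\big)$.
\end{lemma}

\begin{proof}
Put $X=\|\gamma-\bar\gamma\|_{L^1}$ and $Y=|u-\bar u|+X$. By (R2) and \eqref{eq:G},
\[
\|\dot\varphi-\dot{\bar\varphi}\|_{L^1}+\|\ddot g-\ddot{\bar g}\|_{L^1}\le\const X.
\]
So all three quantities are at most $\const X$. As $\dot g(0)=\lambda_k(u)$ and $\dot{\bar g}(0)=\lambda_k(\bar u)$, we also get
\[
\|\varphi-\bar\varphi\|_{L^\infty}+\|\dot g-\dot{\bar g}\|_{L^\infty}\le\const Y.
\]
Compare both $\sigma$ and $\bar\sigma$ with $\sigma_{\bar g}^{0,s}$. By \eqref{eq:env1} and \eqref{eq:env2},
\[
\|\sigma-\bar\sigma\|_{L^1}\le\const sY+2H.
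\]
A bound of the same form holds for $\|v-\bar v\|_{L^\infty}$, because $\dot v=\dot g-\sigma$, $\dot{\bar v}=\dot{\bar g}-\bar\sigma$ and $v(0)=\bar v(0)=0$. Altogether $X\le\const\big(s|u-\bar u|+sX+H\big)$. Since $s$ is small, the term $sX$ is absorbed.
\end{proof}

\begin{lemma}[Lipschitz dependence]\label{l:lip}
For two $k$-waves $(u,s)$ and $(\bar u,\bar s)$, put $m=|s|+|\bar s|$ and $d=|u-\bar u|+|s-\bar s|$. Then
\begin{enumerate}[(a)]
\item $\|\sigma_k(u,s)-\sigma_k(\bar u,\bar s)\|_{L^1(\I(s)\cap\I(\bar s))}\le\const md$;
\item $|P_k(u,s)-P_k(\bar u,\bar s)|\le\const m\big(m|u-\bar u|+|s-\bar s|\big)$;
\item $D_k(u,s)-D_k(\bar u,\bar s)=(s-\bar s)\,r_k(u)+\const md$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $s\bar s\le0$, then $m=|s-\bar s|$, (a) is empty, and (b), (c) follow from \eqref{eq:taylor}. Otherwise we may assume $0<\bar s\le s$. Apply Lemma~\ref{l:compare} with $s'=\bar s$ and $s''=s-\bar s$; its bound is then $\const md$. This gives (a). It gives (b) by Proposition~\ref{p:scalar}(iv) and (iii). It gives (c) once \eqref{eq:taylor} is applied to $D_k(T^k_{\bar s}\bar u,s-\bar s)$.
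\end{proof}

By (c), since $m$ is small,
\begin{equation}\label{eq:bilip}
\big|(T^k_su-T^k_{\bar s}\bar u)-(u-\bar u)\big|\le\tfrac12|u-\bar u|+\const|s-\bar s|.
\end{equation}
We also record that, for states $u_1,\dots,u_n$ near the origin and $e\in\R^n$,
\begin{equation}\label{eq:indep}
|e|\le\const\Big|\sum_ke_k\,r_k(u_k)\Big|.
\end{equation}

\subsection{Definition of $\Upsilon$}

A \emph{list} is a finite sequence $U=(u^0,\dots,u^N)$ in $B_\rho$. Let $(u^i_k,s^i_k)$ be the waves of the jump $(u^{i-1},u^i)$, and put
\[
V(U)=\sum_{i,k}|s^i_k|,\qquad\Qt(U)=\sum_{i<j}\sum_{h<k}|s^i_k||s^j_h|,\qquad\PP(U)=\sum_{i,k}P_k(u^i_k,s^i_k).
\]
Repeating an entry does not affect these sums.

By a \emph{half-line} we mean $(-\infty,x)$, $(-\infty,x]$, $\varnothing$ or $\R$. For $u\in\BV(\R;B_\rho)$ and a half-line $L$, put $u(L)=u(-\infty)+u_x(L)$. This is a one-sided limit of $u$. A \emph{sampling} of $u$ is a list $(u(L_0),\dots,u(L_N))$ with $L_0\subseteq\dots\subseteq L_N$.

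\begin{definition}
For a list $U$ and a map $u\in\BV(\R;B_\rho)$, set
\begin{align*}
\Upsilon(U)&=C_1V(U)^2+\Qt(U)-\PP(U),\\
\Upsilon(u)&=\sup\{\Upsilon(U)\colon U\text{ is a sampling of }u\}.
\end{align*}
\end{definition}

The large constant $C_1$ is fixed in Sections~\ref{s:quadr} and~\ref{s:inter}. Proposition~\ref{p:delete} will show that, for a small map with finitely many jumps, the supremum is attained by the list of its values.

By (R3), \eqref{eq:bilip} and Lemma~\ref{l:lip}(b), $\Upsilon(U)$ is a continuous function of $U\in B_\rho^{N+1}$. Approximating one-sided limits by values, we obtain for every dense set $\Theta\subseteq\R$
\begin{equation}\label{eq:dense}
\Upsilon(u)=\sup\big\{\Upsilon\big(u(x_0),\dots,u(x_N)\big)\colon x_0<\dots<x_N\text{ in }\Theta\big\}.
\end{equation}

\subsection{The semigroup and its domain}

We recall from \cite[Theorem 1 and Sections 13--15]{BB} that, on data with values near the origin and small total variation, $S$ is a semigroup satisfying
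\begin{equation}\label{eq:S}
\TV(S_tu)\le\const\TV(u),\qquad\|S_tu-S_{t'}w\|_{L^1}\le\const\big(\|u-w\|_{L^1}+|t-t'|\big).
\end{equation}
It preserves $u(\pm\infty)$ and has a finite propagation speed $\Lambda$, which we take larger than all $|\hat\lambda_k|$. For piecewise constant data with separated jumps, $S_tu$ is obtained by placing the Riemann solutions side by side, until two of them meet.

Our domain is
\[
\D_\beta=\{u\in\BV(\R;B_\rho)\colon|u(-\infty)|\le\rho/2,\ \Upsilon(u)\le\beta^2\}.
\]
By Theorem~\ref{t:quadr}, its elements have total variation $\const\beta$. It also contains every map with $|u(-\infty)|\le\rho/2$ and sufficiently small total variation, and hence the domains used in \cite{BaM2} when their parameter is small. By Theorem~\ref{t:lyap}, it is invariant under $S$. The constants are chosen in the order $\rho$, $C_1$, $\beta$, and $\beta\ll\rho$.

\section{Nonnegativity and quadratic bound}\label{s:quadr}

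\begin{theorem}[Theorem A(i)]\label{t:quadr}
For every $u\in\BV(\R;B_\rho)$ we have $\Upsilon(u)\le\const\TV(u)^2$ and $\TV(u)^2\le\const\Upsilon(u)$. In particular $\Upsilon\ge0$.
\end{theorem}

\begin{proof}
By \eqref{eq:taylor} we can require $P_k(u,s)\le(C_1-1)s^2$ for all waves. Since $0\le\Qt\le V^2$, every list satisfies
\begin{equation}\label{eq:equiv}
V(U)^2\le\Upsilon(U)\le(C_1+1)V(U)^2.
\end{equation}
By (R3), $V(U)$ is comparable to $\sum_i|u^i-u^{i-1}|$. Take the supremum over samplings.
\end{proof}

\section{Interaction estimate}\label{s:inter}

Given functions $\sigma'$ on $\I(s')$ and $\sigma''$ on $\I(s'')$, define on $\I(s'+s'')$
\[
(\sigma'*\sigma'')(\tau)=\begin{cases}\sigma'(\tau),&\tau\in\I(s'),\\ \sigma''(\tau-s'),&\text{otherwise.}\end{cases}
\]

\begin{definition}[Change of speed]\label{d:speed}
Let $u^L,u^M,u^R\in B_\rho$. Denote by $(u_k',s_k')$, $(u_k'',s_k'')$ and $(u_k,s_k)$ the waves of $(u^L,u^M)$, $(u^M,u^R)$ and $(u^L,u^R)$. Set
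\[
\Delta\sigma(u^L,u^M,u^R)=\sum_k\big\|\sigma_k(u_k',s_k')*\sigma_k(u_k'',s_k'')-\sigma_k(u_k,s_k)\big\|_{L^1(\I(s_k'+s_k'')\cap\I(s_k))}.
\]
\end{definition}

This is the quantity of \cite[Definition 5.1]{BaM2}, summed over the families. The operation $*$ covers both the same-sign and the opposite-sign case of that definition.

\begin{theorem}[Theorem A(ii)]\label{t:inter}
Let $\beta$ be small, and let $u,\hat u\in\D_\beta$ agree outside an open interval $I$. Suppose that on $I$ both are piecewise constant, $u$ with successive values $u^L,u^M,u^R$ and $\hat u$ with successive values $u^L,u^R$. Then
\[
\Delta\sigma(u^L,u^M,u^R)\le\const\big(\Upsilon(u)-\Upsilon(\hat u)\big).
\]
\end{theorem}

We treat first two waves of one family, then two jumps, and then a whole list.

\subsection{Two waves of the same family}

Put
\[
A_k(u,s',s'')=\begin{cases}H_k(u,s',s''),&s's''\ge0,\\|s's''|,&s's''<0.\end{cases}
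\]

\begin{lemma}\label{l:same}
Let $\tilde u=T^k_{s'}u$, $s=s'+s''$ and $A_k=A_k(u,s',s'')$. Then
\begin{gather*}
\big|D_k(u,s)-D_k(u,s')-D_k(\tilde u,s'')\big|\le\const A_k,\\
\big\|\sigma_k(u,s')*\sigma_k(\tilde u,s'')-\sigma_k(u,s)\big\|_{L^1(\I(s))}\le\const A_k,\\
P_k(u,s)-P_k(u,s')-P_k(\tilde u,s'')\ge\begin{cases}\frac12A_k,&s's''\ge0,\\-\const A_k,&s's''<0.\end{cases}
\end{gather*}
\end{lemma}

\begin{proof}
Let $s',s''\ge0$. The first two bounds are Lemma~\ref{l:compare} with $\bar u=u$. By the same lemma and Proposition~\ref{p:scalar}(iv) and (ii),
\[
P_k(u,s)\ge P_{\bar g}(0,s)-\const sA_k\ge P_k(u,s')+P_k(\tilde u,s'')+(1-\const s)A_k.
\]

Let $s's''<0$. Use Lemma~\ref{l:lip} to compare $(u,s)$ with the stronger incoming wave; in this comparison $md\le\const A_k$. Use \eqref{eq:taylor} for the weaker wave, whose squared strength is at most $A_k$. This proves the first and third bounds. It also proves the second if $|s'|\ge|s''|$.

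If $|s'|<|s''|$, the speed $\sigma''=\sigma_k(\tilde u,s'')$ is in addition translated by $s'$. As $\sigma''$ is monotone with oscillation $\const|s''|$, the translation changes it by $\const|s's''|$ in $L^1(\I(s))$.
\end{proof}

\subsection{Two jumps}

In the notation of Definition~\ref{d:speed}, let $A_k=A_k(u_k,s_k',s_k'')$, computed at the left state of the \emph{outgoing} wave. Put
\[
\At=\sum_{h<k}|s_k'||s_h''|,\qquad\Aq=\sum_{s_k's_k''\ge0}A_k,\qquad\Ac=\sum_{s_k's_k''<0}A_k,
\]
and let $A$ be the sum of these three amounts. Put also $m=|s'|+|s''|$, $e=s-s'-s''$ and $E=|e|$. By (R3), $|s|\le\const m$.

\begin{prop}\label{p:local}
We have $E+\Delta\sigma(u^L,u^M,u^R)\le\const A$ and
\[
\sum_k\big[P_k(u_k,s_k)-P_k(u_k',s_k')-P_k(u_k'',s_k'')\big]\ge\tfrac12\Aq-\const\Ac-\const mA.
\]
\end{prop}

\begin{proof}
Let $\tilde u_k=T^k_{s_k'}u_k$. We pass from the incoming to the outgoing waves in three steps:
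\begin{multline}\label{eq:chain}
(u_k',s_k'),(u_k'',s_k'')\ \longrightarrow\ (u_k,s_k'),(\tilde u_k,s_k'')\\
\longrightarrow\ (u_k,s_k'+s_k'')\ \longrightarrow\ (u_k,s_k).
\end{multline}
The second step is covered by Lemma~\ref{l:same}, and the other two by Lemma~\ref{l:lip}. The error in the first step is measured by
\[
Z=\sum_k\big(|s_k'||u_k-u_k'|+|s_k''||\tilde u_k-u_k''|\big).
\]

Iterate \eqref{eq:bilip} forwards from $u_1=u_1'=u^L$ and backwards from $u_{n+1}=u_{n+1}''=u^R$. This gives
\[
|u_k-u_k'|\le\const\Big(\sum_{h<k}|s_h''|+E\Big),\qquad|u_{k+1}-u_{k+1}''|\le\const\Big(\sum_{h>k}|s_h'|+E\Big).
\]
By Lemma~\ref{l:same} and \eqref{eq:bilip}, $T^k_{s_k''}\tilde u_k=u_{k+1}+\const(A_k+E)$. Also $T^k_{s_k''}u_k''=u''_{k+1}$. One more use of \eqref{eq:bilip} yields
\[
|\tilde u_k-u_k''|\le\const\Big(\sum_{h>k}|s_h'|+A_k+E\Big).
\]
Therefore
\begin{equation}\label{eq:Z}
Z\le\const\big(\At+mA+mE\big).
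\end{equation}

The total displacement is $u^R-u^L$ at both ends of \eqref{eq:chain}. Following it through the three steps, we find
\[
\Big|\sum_ke_k\,r_k(u_k)\Big|\le\const(Z+A+mE).
\]
By \eqref{eq:indep} and \eqref{eq:Z}, $E+Z\le\const(A+mE)$. As $m$ is small, $E+Z\le\const A$.

Following the speeds through \eqref{eq:chain} now gives $\Delta\sigma\le\const(Z+A+mE)\le\const A$. Finally, the first and third steps change the sum of the $P_k$ by $\const mZ$ and $\const mE$. The second step increases it by at least $\frac12\Aq-\const\Ac$.
\end{proof}

\subsection{Deleting an entry of a list}

\begin{prop}\label{p:delete}
Let $C_1$ be large and then $\beta$ small. Let $U$ be a list with $\Upsilon(U)\le\beta^2$. If $\hat U$ is obtained by deleting the middle one of three consecutive entries $u^L,u^M,u^R$, then
\[
\Upsilon(U)-\Upsilon(\hat U)\ge\tfrac14A.
\]
Moreover, $\Upsilon(W)\le\Upsilon(U)$ for every sublist $W$ of $U$.
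\end{prop}

\begin{proof}
Write $V=V(U)$ and $\hat V=V(\hat U)$. Then $m\le V\le\beta$ by \eqref{eq:equiv}, and $\hat V\le\const V$. Put $\mu=\sum_{s_k's_k''<0}\min\{|s_k'|,|s_k''|\}$. Then $V-\hat V\ge2\mu-E$ and $\mu V\ge\Ac$, so
\[
V^2-\hat V^2\ge2\Ac-\const VE.
\]
Since $|s_k|\le|s_k'|+|s_k''|+|e_k|$, we also have
\[
\Qt(U)-\Qt(\hat U)\ge\At-VE.
\]
Together with Proposition~\ref{p:local}, these give
\[
\Upsilon(U)-\Upsilon(\hat U)\ge\At+\tfrac12\Aq+\big(2C_1-\const\big)\Ac-\const(1+C_1)\beta A,
\]
with constants independent of $C_1$ and $\beta$. The first claim follows.

Deleting the first or last entry removes one jump, of strength $|s|$, say. Then $C_1V^2$ drops by at least $C_1|s|^2$, $\Qt$ does not increase, and $\PP$ drops by at most $(C_1-1)|s|^2$. So no single deletion increases $\Upsilon$, and the second claim follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:inter}]
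Let $W$ be a list of point values of $\hat u$, as in \eqref{eq:dense}. Add one point of $I$ on each side of the jump of $\hat u$, and discard repetitions. This gives a sampling $\hat U$ of $\hat u$ whose entries from $I$ are exactly $u^L,u^R$. Inserting $u^M$ between them gives a sampling $U$ of $u$. By Proposition~\ref{p:delete},
\[
\Upsilon(u)\ge\Upsilon(U)\ge\Upsilon(\hat U)+\tfrac14A\ge\Upsilon(W)+\tfrac14A.
\]
Take the supremum over $W$ and use $\Delta\sigma\le\const A$.
\end{proof}

\section{Persistency}\label{s:pers}

\begin{theorem}[Theorem A(iii)]\label{t:pers}
Let $\beta$ be small. Let $u\in\D_\beta$ be piecewise constant, with jumps at mutual distance at least $L_0>0$. Then $S_tu\in\D_\beta$ and $\Upsilon(S_tu)=\Upsilon(u)$ as long as no two of the Riemann solutions issuing from the jumps have met. This includes all $t<L_0/(\hat\lambda_n-\hat\lambda_0)$.
\end{theorem}

\begin{lemma}\label{l:insert}
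Between two consecutive entries of a list, insert finitely many contact states of that jump, in their order. If these states lie in $B_\rho$, then $\Upsilon$ is unchanged.
\end{lemma}

\begin{proof}
Consider one state $\varphi(\tau)$ on the $k$-th curve, with $v(\tau)=0$. The envelope of $g$ touches $g$ at $\tau$, so on each side of $\tau$ it equals the envelope of the restriction of $g$. By uniqueness in (R2), the two pieces of the curve are $\gamma_k(u_k,\tau)$ and $\gamma_k(\varphi(\tau),s_k-\tau)$. By uniqueness in (R3), the two new jumps have strengths
\[
(s_1,\dots,s_{k-1},\tau,0,\dots,0)\quad\text{and}\quad(0,\dots,0,s_k-\tau,s_{k+1},\dots,s_n).
\]
Hence $V$ and $\Qt$ are unchanged. So is $\PP$, by the equality case of Proposition~\ref{p:scalar}(ii). The later contact states are contact states of the second new jump, so we can iterate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:pers}]
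All contact states lie within $\const\beta$ of $u(-\infty)$, hence in $B_\rho$. The constant states of $u$ persist in $S_tu$, so $\Upsilon(S_tu)\ge\Upsilon(u)$ by \eqref{eq:dense}.

Conversely, take a list of point values of $S_tu$. It is a sublist of a list obtained by inserting contact states into a list of consecutive values of $u$. Lemma~\ref{l:insert} and Proposition~\ref{p:delete} give $\Upsilon(S_tu)\le\Upsilon(u)$.
\end{proof}

\section{The approximation properties}\label{s:approx}

Let $I$ be a nonempty interval, and let $I_-$ be the half-line of points to the left of $I$. The \emph{crop} $\Crop_Iu$ is the map with derivative $u_x|_I$ and value $u(I_-)$ at $-\infty$.

Let $\mathcal F=\{I_i\}$ be a finite partition of $I$ into intervals, with chosen points $x_i\in I_i$. The \emph{Riemann cut} $\Cut_{\mathcal F}u$ is the map with value $u(-\infty)$ at $-\infty$ and derivative
\[
u_x-u_x|_I+\sum_iu_x(I_i)\,\delta_{x_i}.
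\]

\begin{theorem}[Theorem B(i) and (ii)]\label{t:approx}
Let $u\in\BV(\R;B_\rho)$. Crops and Riemann cuts do not increase $\Upsilon$. Moreover:
\begin{enumerate}[(a)]
\item if $\Theta\subseteq\R$ is unbounded above and below, then $\Upsilon(u)=\sup\Upsilon(\Crop_Iu)$ over the intervals $I$ with endpoints in $\Theta$;
\item if $\Theta$ is a dense subset of $I$, then $\Upsilon(u)=\sup\Upsilon(\Cut_{\mathcal F}u)$ over the partitions $\mathcal F$ of $I$ with division points in $\Theta$.
\end{enumerate}
\end{theorem}

Theorem B(ii) is case (b) with $I=\R$.

\begin{proof}
For each half-line $L$,
\[
(\Crop_Iu)(L)=u\big(I_-\cup(L\cap I)\big),\qquad(\Cut_{\mathcal F}u)(L)=u\Big((L\setminus I)\cup\bigcup_{x_i\in L}I_i\Big).
\]
The sets on the right are half-lines that increase with $L$. So every sampling of a crop or a cut is a sampling of $u$, which proves the first claim.

For (a), a list $(u(y_0),\dots,u(y_N))$ is a sampling of $\Crop_Iu$ as soon as $I$ contains all $y_j$. For (b), use \eqref{eq:dense} with points $y_j$ that lie either in $\Theta\cap\operatorname{int}I$ or outside $\overline I$. Divide $I$ at those $y_j$ that belong to it, assigning each of them to the interval on its left. Then $\Cut_{\mathcal F}u$ and $u$ agree at every $y_j$.
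\end{proof}

\section{Stability under perturbation of the states}\label{s:stab}

\begin{theorem}[Theorem B(iii)]
Let $\Phi\colon\Omega\to\R^n$ be Lipschitz, and let $u$ and $\Phi\circ u$ belong to $\BV(\R;B_\rho)$. With $M=\max\{\TV(u),\TV(\Phi\circ u)\}$ and $\eta=\|\Phi-\id\|_{W^{1,\infty}}$, we have
\[
|\Upsilon(u)-\Upsilon(\Phi\circ u)|\le\const M^2\eta.
\]
\end{theorem}

\begin{proof}
The samplings of $\Phi\circ u$ are the images under $\Phi$ of those of $u$. So it is enough to compare a sampling with its image.

Let a jump $(u^L,u^R)$ have waves $(u_k,s_k)$, let its image have waves $(\bar u_k,\bar s_k)$, and put $m=|s|+|\bar s|$. By (R3) and \eqref{eq:bilip}, $|s-\bar s|+|u_k-\bar u_k|\le\const\eta$. The total displacements of the two jumps differ by at most $\const\eta|u^R-u^L|\le\const m\eta$. Summing Lemma~\ref{l:lip}(c) over $k$ and using \eqref{eq:indep}, we obtain the better bound
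\[
|s-\bar s|\le\const m\eta.
\]
By Lemma~\ref{l:lip}(b), each $P_k$ then changes by $\const m^2\eta$. The numbers $m$ of all the jumps add up to $\const M$. Hence each of $V^2$, $\Qt$ and $\PP$ changes by $\const M^2\eta$.
\end{proof}

\section{Further properties of $\Upsilon$}\label{s:further}

\subsection{Lower semicontinuity}

\begin{theorem}[Theorem B(iv)]\label{t:lsc}
If $u_j,u\in\BV(\R;B_\rho)$ and $u_j\to u$ in $L^1_{\rm loc}$, then $\Upsilon(u)\le\liminf_j\Upsilon(u_j)$.
\end{theorem}

\begin{proof}
Pass to a subsequence that realizes the lower limit and converges pointwise on a dense set $\Theta$. For $x_0<\dots<x_N$ in $\Theta$, continuity on lists gives
\[
\Upsilon\big(u(x_0),\dots,u(x_N)\big)=\lim_j\Upsilon\big(u_j(x_0),\dots,u_j(x_N)\big)\le\lim_j\Upsilon(u_j).
\]
Now apply \eqref{eq:dense}.
\end{proof}

\subsection{Lyapunov property}

\begin{theorem}[Theorem B(v)]\label{t:lyap}
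Let $\beta$ be small and $\bar u\in\D_\beta$. Then $S_t\bar u\in\D_\beta$ for all $t\ge0$, and $t\mapsto\Upsilon(S_t\bar u)$ is non-increasing.
\end{theorem}

We use the two local estimates of \cite[Definition 15.1 and Lemma 15.2]{BB}, enlarging $\Lambda$ if necessary. Let $w$ have small total variation. If $\omega_y$ is the Riemann solution for the jump $(w(y-),w(y+))$, then
\begin{equation}\label{eq:sharp}
\int_{y-\Lambda h}^{y+\Lambda h}\Big|S_hw(x)-\omega_y\Big(\frac{x-y}h\Big)\Big|\,dx=o(h)\qquad(h\to0+).
\end{equation}
If $a<\xi<b$ and $W$ solves the linear system $W_t+Df(w(\xi))W_x=0$ with $W(0)=w$, then
\begin{equation}\label{eq:flat}
\int_{a+\Lambda h}^{b-\Lambda h}|S_hw-W(h)|\,dx\le\const h\TV(w;(a,b))^2+o(h).
\end{equation}

\begin{lemma}\label{l:step}
Let $w\in\D_\beta$, with $w_x$ supported in $[-R,R]$, and let $\e>0$. For all small $h>0$ there is $w_h\in\D_\beta$, equal to $w$ outside $[-R-\Lambda h,R+\Lambda h]$, such that
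\[
\Upsilon(w_h)\le\Upsilon(w),\qquad\|w_h-S_hw\|_{L^1}\le\const\e h.
\]
\end{lemma}

\begin{proof}
We only insert contact states into lists and delete entries from them. By Lemma~\ref{l:insert} and Proposition~\ref{p:delete}, these operations do not increase $\Upsilon$. By \eqref{eq:equiv} and induction, all states stay within $\const\beta$ of $w(-\infty)$, hence in $B_\rho$.

\emph{Step 1: one interval.} Let $J=(a,b)$, $\theta=\TV(w;J)$ and $\xi\in J$. Put $\lambda_k^*=\lambda_k(w(\xi))$. Let $\Pi_k$ be the spectral projection of $Df(w(\xi))$ onto its first $k$ eigenspaces. Let $W^J$ solve the linear system above with datum $\Crop_Jw$. We construct a piecewise constant map $z^J$ with
\begin{equation}\label{eq:zJ}
\|z^J-W^J(h)\|_{L^1}\le\const\theta^2h.
\end{equation}
If $\theta=0$, take $z^J=\Crop_Jw$. Otherwise put $\eta=\theta h$ and start from
\[
z(x)=(\Crop_Jw)(\eta\lfloor x/\eta\rfloor).
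\]
The list of values of $z$ is a sampling of $w$ that runs from $w(a+)$ to $w(b-)$.

For $1\le k<n$, let $\Gamma_kz(x)$ be the state between the $k$-th and $(k+1)$-th waves of the jump $(z(x-\eta),z(x))$. This is a step of Glimm's scheme, sampled in a spectral gap. The list of $\Gamma_kz$ arises from that of $z$ by insertions and deletions, and it has the same first and last entries. By \eqref{eq:equiv}, applied to this list alone, all iterates have total variation $\const\theta$. So they stay within $\const\theta$ of $w(\xi)$, and \eqref{eq:taylor} gives
\[
\Gamma_kz(x)=\Pi_kz(x)+(\id-\Pi_k)z(x-\eta)+\const\theta\,|z(x)-z(x-\eta)|.
\]
The last term has $L^1$ norm $\const\theta^2\eta$. The linear part translates the eigencomponents of index greater than $k$ by $\eta$. It preserves the sum of the $L^1$ distances between eigencomponents, so the errors of successive steps simply add up.

For each $k$, apply $\Gamma_k$ exactly $\lfloor(\lambda_{k+1}^*-\lambda_k^*)h/\eta\rfloor$ times. Then translate by $\lambda_1^*h$ and call the result $z^J$. The linear parts move the $k$-th component by $\lambda_k^*h+\const\eta$. There are $\const h/\eta$ steps, so the total error is $\const(\theta^2h+\theta\eta)$. This proves \eqref{eq:zJ}.

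\emph{Step 2: gluing.} Choose $-R=y_0<\dots<y_N=R$ so that $w$ has variation $\theta_j\le\e$ on each $J_j=(y_{j-1},y_j)$. For small $h$ the intervals $[y_j-\Lambda h,y_j+\Lambda h)$ are disjoint. Define $w_h(x)=\omega_{y_j}((x-y_j)/h)$ on these intervals, $w_h=z^{J_j}$ on the rest of $J_j$, and $w_h=w$ elsewhere.

On $(y_{j-1}+\Lambda h,y_j-\Lambda h)$, the map $W^{J_j}(h)$ equals the map $W(h)$ of \eqref{eq:flat}. So \eqref{eq:sharp}--\eqref{eq:zJ} give, for small $h$,
\[
\|w_h-S_hw\|_{L^1}\le\const h\sum_j\theta_j^2+o(h)\le\const\e h.
\]

Concatenate $w(-\infty)$, the starting lists for $J_1,\dots,J_N$, and $w(+\infty)$. This is a sampling of $w$ in which the blocks are joined by the jumps $(w(y_j-),w(y_j+))$. Perform the operations of Step 1 inside each block. Any list of point values of $w_h$ can then be reached by inserting contact states of the joining jumps and deleting entries. Hence $\Upsilon(w_h)\le\Upsilon(w)$.
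\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lyap}]
Fix $T>0$. By \eqref{eq:S}, $S_T\bar u$ takes values in $B_\rho$. By the semigroup property, it suffices to show $\Upsilon(S_T\bar u)\le\Upsilon(\bar u)$.

Suppose first that $\bar u_x$ is supported in $[-R,R]$, and fix $\e>0$. Let $\mathcal T$ be the set of $t\in[0,T]$ for which there is $w\in\D_\beta$, equal to $\bar u$ outside $[-R-\Lambda t,R+\Lambda t]$, with
\[
\Upsilon(w)\le\Upsilon(\bar u),\qquad\|S_{T-t}w-S_T\bar u\|_{L^1}\le\e t.
\]
This set contains $0$. It is closed by Helly's theorem, Theorem~\ref{t:lsc} and \eqref{eq:S}.

Suppose its maximum $t$ is less than $T$, and let $w$ be a corresponding map. Apply Lemma~\ref{l:step} with a small multiple of $\e$. For small $h$ it gives $w_h$ with
\[
\|S_{T-t-h}w_h-S_{T-t}w\|_{L^1}\le\const\|w_h-S_hw\|_{L^1}\le\e h.
\]
Then $t+h\in\mathcal T$, a contradiction. So $T\in\mathcal T$. Letting $\e\to0$ and using Theorem~\ref{t:lsc} proves the claim.

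For general $\bar u$, let $\bar u_R$ be obtained by Riemann cuts that collapse $(-\infty,-R]$ and $[R,\infty)$ to the points $-R$ and $R$. By the case just treated and Theorem~\ref{t:approx},
\[
\Upsilon(S_T\bar u_R)\le\Upsilon(\bar u_R)\le\Upsilon(\bar u).
\]
By finite propagation speed, $S_T\bar u_R\to S_T\bar u$ in $L^1_{\rm loc}$ as $R\to\infty$. Theorem~\ref{t:lsc} completes the proof.
\end{proof}

\subsection{Invariance under reparametrization}

\begin{theorem}[Theorem B(vi)]
Let $\psi\colon\R\to\R$ be strictly increasing. Let $u,\tilde u\in\BV(\R;B_\rho)$ satisfy $\tilde u(-\infty)=u(-\infty)$, and let $\tilde u_x$ be the pushforward of $u_x$ by $\psi$. Then $\Upsilon(\tilde u)=\Upsilon(u)$.
\end{theorem}

\begin{proof}
For every half-line $L$, the set $\psi^{-1}(L)$ is a half-line and $\tilde u(L)=u(\psi^{-1}(L))$. Conversely, every half-line $L$ is the preimage of the half-line $\bigcup_{x\in L}(-\infty,\psi(x)]$, which increases with $L$. So $u$ and $\tilde u$ have the same samplings.
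\end{proof}

\end{document}
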